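# A short proof of likelihood equivalence and asymptotic normality for stochastic blockmodels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel, Choi, Chang and Zhang showed that when the expected degree of a stochastic blockmodel grows faster than $\log n$, its likelihood ratio is uniformly close to the one obtained with observed labels. We give an elementary, self-contained proof by bounding the expected square root of the remainder. The proof covers sparse and dense graphs together, and gives an error smaller than any power of $n$. The original formula requires that no nontrivial relabeling fix the true parameter. We show that this requirement is necessary, and our proof also gives the correct formula without it.

## 1. Introduction

The likelihood of a stochastic blockmodel is a sum over exponentially many labelings of the vertices, which makes its large sample behavior hard to study. The main theorem of Bickel, Choi, Chang and Zhang (2013) says that, uniformly in the parameter, only the true labeling and its permutations matter. Asymptotic normality of the maximum likelihood and variational estimates follows.

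Their proof first maximizes over the parameter and then studies the resulting profile likelihood. It uses two Bernstein inequalities, separate arguments for labelings near to and far from the truth, and four analytic properties of a limiting criterion taken from Bickel and Chen (2009). Later extensions follow the same route [Wang and Bickel (2017), Brault, Keribin and Mariadassou (2020), Mariadassou and Tabouy (2020)]. That route is delicate because the criterion is only locally Lipschitz. For label recovery, van der Pas and van der Vaart (2018) identified this difficulty and resolved it for degrees of larger order than $(\log n)^2$. Cerqueira and Leonardi (2023) reached logarithmic degrees for candidate labelings with classes of linear size.

In this note we keep the parameter fixed until the end. The expected square root of each term of the likelihood ratio is then an explicit product, and one counting lemma bounds it for all wrong labelings. Rounding the parameter to a grid makes the bound uniform. We need no profile likelihood, concentration inequality or Taylor expansion. The only limit theorem in the proof of the main result is the law of large numbers for the class sizes.

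The ingredients have precedents. Combining Hellinger bounds with upper brackets is classical [Wong and Shen (1995), Barron, Schervish and Wasserman (1999)], as is summing square roots [Walker (2004)]. Hellinger bounds have been summed over labelings when the edge probabilities are known [e.g., van Waaij and Kleijn (2020)]. Our counting lemma adapts an idea of Choi, Wolfe and Airoldi (2012), who compare vertices having equal fitted labels and unequal true labels. That paper, and Cerqueira, Leonardi and Matias (2026), also use a polynomial count of fitted parameters. Our contribution is to combine these tools into a short proof of the full uniform theorem.

## 2. Preliminaries

### 2.1. Stochastic blockmodel

Fix $K\ge2$ and write $[K]=\{1,\dots,K\}$. Let $\overline{\mathcal T}$ be the set of pairs $\theta=(\pi,H)$, where $\pi$ is a distribution on $[K]$ and $H\in[0,1]^{K\times K}$ is symmetric. Let $\mathcal T$ be the subset with all coordinates in $(0,1)$.

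For $z\in[K]^n$, put $\pi(z)=\prod_i\pi(z_i)$. The complete graph model (CGM) for the labels and the adjacency matrix, and the graph model (GM) for the adjacency matrix alone, have likelihoods

$$
f(z,A;\theta)=\pi(z)\prod_{i<j}H(z_i,z_j)^{A_{ij}}\bigl(1-H(z_i,z_j)\bigr)^{1-A_{ij}},
\qquad
g(A;\theta)=\sum_z f(z,A;\theta),
$$

with $0^0=1$. The pair $(Z,A)$ is drawn under $\theta_0$, and $f_0,g_0$ denote the likelihoods at $\theta_0$. We work in the setting of Bickel et al. (2013).

**(C1)** $\theta_0=(\pi_0,H_0)\in\mathcal T$ with $H_0=\rho_nS_0$, where $\pi_0$ and $S_0$ do not depend on $n$. The columns of $S_0$ are distinct, and $\lambda_n=n\rho_n$ satisfies $\lambda_n/\log n\to\infty$.

We call a random sequence *negligible* if it is $o_P(n^{-C})$ for every $C>0$.

**Identifiability and symmetry.** A permutation $\sigma$ of $[K]$ acts on labelings coordinatewise. It acts on parameters by renaming class $a$ as $\sigma(a)$. Thus

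$$
f(z,A;\sigma\theta)=f(\sigma^{-1}z,A;\theta). \tag{1}
$$

Write $\mathcal S_z$ and $\mathcal S_\theta$ for the orbits. Let $s$ be the number of permutations that fix $\theta_0$. It does not depend on $n$, and it equals 1 for generic $\theta_0$. Define

$$
L(\theta)=\frac{f(Z,A;\theta)}{f_0(Z,A)},
$$

and let $M(\theta)$ be the average of the $s$ largest of the $K!$ numbers $L(\sigma\theta)$, counted with multiplicity. When $s=1$, this is $\max_{\theta'\in\mathcal S_\theta}L(\theta')$.

### 2.2. Maximum likelihood and variational estimates

The variational likelihood is

$$
J(\theta;A)=\max_q\ \exp\Bigl(\sum_{z:\,q(z)>0}q(z)\log\frac{f(z,A;\theta)}{q(z)}\Bigr),
$$

where $q$ ranges over product distributions on $[K]^n$. Point masses and Jensen's inequality give, respectively, the two bounds

$$
\max_z f(z,A;\theta)\le J(\theta;A)\le g(A;\theta). \tag{2}
$$

Let $\hat\theta^{\rm CGM}$, $\hat\theta^{\rm ML}$ and $\hat\theta^{\rm VAR}$ maximize $f(Z,A;\cdot)$, $g(A;\cdot)$ and $J(\cdot;A)$ over $\overline{\mathcal T}$. They exist by compactness and upper semicontinuity. We also use the logit coordinates

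$$
\varpi(a)=\log\frac{\pi(a)}{\pi(K)},\qquad \nu(a,b)=\log\frac{H(a,b)}{1-H(a,b)}.
$$

## 3. Results

### 3.1. Maximum likelihood under the CGM blockmodel

This subsection records standard facts that are used only for the consequences of Theorem 1. For limit distributions we add the following condition, which covers both $\rho_n\to0$ and constant $\rho_n$.

**(C2)** $\rho_n$ converges to a limit $\rho_\infty\ge0$ with $\rho_\infty\max_{a,b}S_0(a,b)<1$.

Let $n_a$ be the size of class $a$ under $Z$. For $a\le b$, let $n_{ab}$ count the unordered pairs of vertices with labels $a,b$, and let $O_{ab}$ count the edges among these pairs. With probability tending to one all $n_{ab}\ge1$. On that event, $\hat\theta^{\rm CGM}$ has coordinates $\hat\pi(a)=n_a/n$ and $\hat H(a,b)=O_{ab}/n_{ab}$, and Pinsker's inequality for the Kullback–Leibler divergence gives

$$
\log\frac{L(\hat\theta^{\rm CGM})}{L(\theta)}
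=n\,{\rm KL}(\hat\pi\|\pi)+\sum_{a\le b}n_{ab}\,{\rm KL}\bigl(\hat H(a,b)\|H(a,b)\bigr)
\ge2\|\hat\theta^{\rm CGM}-\theta\|_\infty^2. \tag{3}
$$

**Lemma 1.** *Under (C1) and (C2), $\sqrt n(\hat\varpi^{\rm CGM}-\varpi_0)$ and $\sqrt{n\lambda_n}(\hat\nu^{\rm CGM}-\nu_0)$ have centered normal limits.*

*Proof.* The vector $(n_a)$ is multinomial. Given $Z$, the $O_{ab}$ are independent binomials, and each $n_{ab}/n^2$ converges in probability to a positive constant. The central limit theorem therefore applies to $\sqrt n(\hat\pi-\pi_0)$ and $\sqrt{n\lambda_n}(\hat H/\rho_n-S_0)$. The delta method finishes the proof. ∎

### 3.2. Maximum likelihood under the GM blockmodel

**Theorem 1.** *Assume (C1). Then*

$$
r_n=\sup_{\theta\in\overline{\mathcal T}}\Bigl|\frac{g(A;\theta)}{f_0(Z,A)}-sM(\theta)\Bigr| \tag{4}
$$

*is negligible. Moreover, for all $\theta\in\overline{\mathcal T}$,*

$$
\frac{g(A;\theta)}{g_0(A)}=M(\theta)\bigl(1+\varepsilon_n(\theta)\bigr)+\varepsilon_n(\theta), \tag{5}
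$$

*where $\varepsilon_n$ is constant on orbits and $\sup_\theta|\varepsilon_n(\theta)|$ is negligible. In particular, when $s=1$,*

$$
\frac{g(A;\theta)}{g_0(A)}=\max_{\theta'\in\mathcal S_\theta}\Bigl\{\frac{f(Z,A;\theta')}{f_0(Z,A)}\bigl(1+\varepsilon_n(\theta')\bigr)+\varepsilon_n(\theta')\Bigr\}. \tag{6}
$$

The proof is in the Appendix. Formula (6), with a uniform $o_P(1)$ error on $\mathcal T$, is Theorem 1 of Bickel et al. (2013). It is stated there without the condition $s=1$, and Brault, Keribin and Mariadassou (2020) pointed out that symmetry had been overlooked. The next result shows that Theorem 1 gives (6) in every case in which it is true.

**Proposition 1.** *Assume (C1) and $s>1$. Then (6) cannot hold on $\mathcal T$ with $\sup_\theta|\varepsilon_n(\theta)|=o_P(1)$.*

*Proof.* Let $\tau\ne{\rm id}$ fix $\theta_0$. Choose $v\in\mathbb R^K$ with distinct coordinates summing to zero, and put $\theta_n=(\pi_0+v/\sqrt n,H_0)$. With $h(a)=v(a)/\pi_0(a)$,

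$$
L(\theta_n)=\prod_i\bigl(1+h(Z_i)/\sqrt n\bigr).
$$

The same formula holds for $L(\tau\theta_n)$ with $h$ replaced by $h\circ\tau^{-1}\ne h$. Both functions have mean zero under $\pi_0$. Taking logarithms and applying the central limit theorem shows that $(L(\theta_n),L(\tau\theta_n))$ converges in law to a lognormal pair $(W,W')$, with $\mathbb EW=\mathbb EW'=1$ and $W\neq W'$ almost surely.

If (6) held, Fatou's lemma would give the contradiction

$$
1=\liminf_n\mathbb E\frac{g(A;\theta_n)}{g_0(A)}\ge\mathbb E\max(W,W')>1. \qquad ∎
$$

For latent block models, Brault et al. multiply the maximum by the ratio of the numbers of symmetries of $\theta$ and $\theta_0$. The analogous formula is not uniform here when $s>1$. Along $\theta_n$ it gives $s^{-1}\max_\sigma L(\sigma\theta_n)$, which falls short of $M(\theta_n)$ by at least $s^{-1}\min\{L(\theta_n),L(\tau\theta_n)\}$. This is why (5) uses an average.

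**Theorem 2.** *Assume (C1), (C2) and $s=1$. Some relabeling $\theta'$ of $\hat\theta^{\rm ML}$ differs negligibly from $\hat\theta^{\rm CGM}$, in both the $(\pi,H)$ and the $(\varpi,\nu)$ coordinates. Hence it has the normal limits of Lemma 1.*

*Proof.* By (1), (2) and (4), for every $\theta$,

$$
M(\theta)\le\frac{J(\theta;A)}{f_0(Z,A)}\le\frac{g(A;\theta)}{f_0(Z,A)}\le M(\theta)+r_n. \tag{7}
$$

Choose the relabeling $\theta'$ with $L(\theta')=M(\hat\theta^{\rm ML})$. Since $\hat\theta^{\rm ML}$ maximizes $g$, (7) gives

$$
L(\theta')+r_n\ge L(\hat\theta^{\rm CGM})\ge1.
$$

Thus $L(\theta')/L(\hat\theta^{\rm CGM})\ge1-r_n$, and (3) shows that $\theta'-\hat\theta^{\rm CGM}$ is negligible. With probability tending to one, all coordinates of both estimates lie in $[1/n,1-1/n]$. The logit maps have Lipschitz constant $O(n)$ there, so the logits also differ negligibly. ∎

### 3.3. Variational estimates under the GM blockmodel

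**Theorem 3.** *Assume (C1) and $s=1$. Then (6) holds with $J(\theta;A)$ in place of $g(A;\theta)$, again with a uniformly negligible error. If (C2) also holds, the conclusion of Theorem 2 holds for $\hat\theta^{\rm VAR}$.*

*Proof.* Since $f_0(Z,A)\le g_0(A)$, (7) gives $0\le(g-J)/g_0\le r_n$, which proves the first claim. The proof of Theorem 2 used only that the maximized criterion, divided by $f_0(Z,A)$, lies between $M$ and $M+r_n$. By (7), it applies to $J$ as well. ∎

## 4. A statistical application

Assume (C1) and $s=1$. Take suprema over $\theta$ in Theorems 1 and 3, and use $\sup_\theta L(\theta)\ge1$ and $1-r_n\le J(\theta_0;A)/g_0(A)\le1$. It follows that both Wilks statistics

$$
2\log\frac{g(A;\hat\theta^{\rm ML})}{g_0(A)}
\qquad\text{and}\qquad
2\log\frac{J(\hat\theta^{\rm VAR};A)}{J(\theta_0;A)}
$$

differ negligibly from $2\log L(\hat\theta^{\rm CGM})$. Tests of $\theta_0$ may therefore use the same asymptotic critical values as when the labels are observed.

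## 5. Conclusions

The equivalence of the two likelihoods rests on two facts.

1. Each mislabeled vertex costs a factor $e^{-\kappa\lambda_n}$ in Hellinger affinity, for a fixed $\kappa>0$ and whatever parameter is fitted.
2. Uniformity in the parameter costs only a polynomial factor in $n$.

**Discussion.** The bound (12) below shows that Theorem 1, with $o_P(1)$ errors, still holds when $\lambda_n\ge C\log n$ for a constant $C>(2K(K+2)+1)/\kappa$. We have not optimized this constant. When $s>1$, formula (5) describes the likelihood, but we make no claim of asymptotic normality.

## Appendix: Proof of Theorem 1

Define the constants

$$
\alpha=\tfrac12\min_a\pi_0(a),\qquad
\delta=\min_{a\ne a'}\max_b\bigl|\sqrt{S_0(a,b)}-\sqrt{S_0(a',b)}\bigr|,\qquad
\kappa=\frac{\alpha^2\delta^2}{16},
$$

which are positive by (C1). Let $B$ be the set of labelings in which every class has at least $\alpha n+2$ vertices. By the law of large numbers, $\mathbb P(Z\in B)\to1$. Write $\mathbb E_BX=\mathbb E[X\,1\{Z\in B\}]$.

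For labelings $z,c$ and a parameter $\theta=(\pi,H)$, put

$$
d(z,c)=\min_\sigma\#\{i:\sigma(z_i)\ne c_i\},
$$

$$
x_{ij}=\sqrt{H(z_i,z_j)}-\sqrt{H_0(c_i,c_j)},\qquad D(z,c)=\sum_{i<j}x_{ij}^2 .
$$

For $p,q\in[0,1]$, the arithmetic–geometric mean inequality gives

$$
\sqrt{pq}+\sqrt{(1-p)(1-q)}\le\sqrt{pq}+1-\tfrac12(p+q)\le e^{-(\sqrt p-\sqrt q)^2/2}.
$$

Multiplying over pairs of vertices bounds the following sum over all graphs:

$$
\sum_A\sqrt{f(z,A;\theta)f_0(c,A)}\le\sqrt{\pi(z)\pi_0(c)}\;e^{-D(z,c)/2}. \tag{8}
$$

**Lemma 2.** *For every $c\in B$, $z\in[K]^n$ and $\theta\in\overline{\mathcal T}$, we have $D(z,c)\ge2\kappa\lambda_n\,d(z,c)$.*

*Proof.* Put $D_i=\sum_{j\ne i}x_{ij}^2$ and $t=\alpha\delta^2\lambda_n/4$. Call vertex $i$ *good* if $D_i<t$, and let $k$ be the number of vertices that are not good.

Suppose $z_i=z_{i'}$ but $c_i\ne c_{i'}$. Choose $b$ with

$$
\bigl|\sqrt{H_0(c_i,b)}-\sqrt{H_0(c_{i'},b)}\bigr|\ge\delta\sqrt{\rho_n}.
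$$

At least $\alpha n$ vertices $j\notin\{i,i'\}$ have $c_j=b$. For each of them, the terms involving $H$ cancel in $x_{ij}-x_{i'j}$, so

$$
x_{ij}^2+x_{i'j}^2\ge\tfrac12(x_{ij}-x_{i'j})^2\ge\tfrac12\delta^2\rho_n .
$$

Hence $D_i+D_{i'}\ge2t$, and $i,i'$ are not both good.

There is therefore a map $\sigma:[K]\to[K]$ with $c_i=\sigma(z_i)$ for every good $i$. If $k<\alpha n$, every class of $c$ contains a good vertex. Then $\sigma$ is onto, hence a permutation, and $k\ge d(z,c)$. Otherwise $k\ge\alpha n\ge\alpha\,d(z,c)$. In both cases,

$$
D(z,c)=\tfrac12\sum_iD_i\ge\tfrac12kt\ge\tfrac12\alpha t\,d(z,c)=2\kappa\lambda_n\,d(z,c). \qquad ∎
$$

**Lemma 3.** *There is a map $\theta\mapsto\theta^*$ from $\overline{\mathcal T}$ to itself, taking at most $(n^2+1)^{K(K+2)}$ values, such that $f(z,A;\theta)\le e^Kf(z,A;\theta^*)$ for all $z$ and $A$.*

*Proof.* For a distribution $p$ on at most $K$ points, set

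$$
p^*(a)=\frac{\lceil n^2p(a)\rceil}{\sum_b\lceil n^2p(b)\rceil}.
$$

The denominator is at most $n^2+K$, so $p\le(1+K/n^2)p^*$. Apply this to $\pi$ and to each pair $(H(a,b),1-H(a,b))$ with $a\le b$. The resulting $\theta^*$ is determined by $K(K+2)$ integers in $\{0,\dots,n^2\}$. Finally, $f$ is a product of $n+\binom n2\le n^2$ such probabilities, and $(1+K/n^2)^{n^2}\le e^K$. ∎

*Proof of Theorem 1.* When $Z\in B$, the $K!$ relabelings of $Z$ are distinct. By (1),

$$
\frac{g(A;\theta)}{f_0(Z,A)}=sM(\theta)+R(\theta),\qquad R=U+V, \tag{9}
$$

where

$$
U(\theta)=\sum_{z\notin\mathcal S_Z}\frac{f(z,A;\theta)}{f_0(Z,A)},
\qquad
V(\theta)=\min_{|\Sigma|=s}\ \sum_{\sigma\notin\Sigma}L(\sigma\theta),
$$

and $\Sigma$ ranges over sets of $s$ permutations. Take $n$ large enough that $nKe^{-\kappa\lambda_n}\le1/2$ and $\alpha^2\lambda_n\ge2$. We repeatedly use $\sqrt{\sum y_i}\le\sum\sqrt{y_i}$ for $y_i\ge0$.

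### Part 1: Wrong labelings

Fix $\theta$. The function $d$ is symmetric, and at most $K!(nK)^m$ labelings lie at distance $m$ from a given one. Therefore

$$
\sum_{z,c:\,d(z,c)=m}\sqrt{\pi(z)\pi_0(c)}\le\sum_{z,c:\,d(z,c)=m}\frac{\pi(z)+\pi_0(c)}2\le K!\,(nK)^m .
$$

Together with (8) and Lemma 2, this gives

$$
\begin{aligned}
\mathbb E_B\sqrt{U(\theta)}
&\le\sum_{c\in B}\ \sum_{z\notin\mathcal S_c}\ \sum_A\sqrt{f(z,A;\theta)f_0(c,A)}\\
&\le K!\sum_{m\ge1}\bigl(nKe^{-\kappa\lambda_n}\bigr)^m
\le2K!\,nKe^{-\kappa\lambda_n}.
\end{aligned}\tag{10}
$$

### Part 2: Permutations of the true labeling

Define a metric $\Delta$, invariant under relabeling, by

$$
\Delta(\theta,\theta')^2=\sum_a\bigl(\sqrt{\pi(a)}-\sqrt{\pi'(a)}\bigr)^2+\frac1{\rho_n}\sum_{a\le b}\bigl(\sqrt{H(a,b)}-\sqrt{H'(a,b)}\bigr)^2 .
$$

For $c\in B$, each pair of labels $a\le b$ occurs on at least $\alpha^2n^2/2\ge n/\rho_n$ pairs of vertices. So $D(c,c)$ is at least $n$ times the second term of $\Delta(\theta,\theta_0)^2$. Also,

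$$
\sum_c\sqrt{\pi(c)\pi_0(c)}=\Bigl(1-\tfrac12\sum_a\bigl(\sqrt{\pi(a)}-\sqrt{\pi_0(a)}\bigr)^2\Bigr)^n .
$$

Summing (8) over $z=c\in B$ thus gives, for every $\theta$,

$$
\mathbb E_B\sqrt{L(\theta)}\le e^{-n\Delta(\theta,\theta_0)^2/2}.
$$

The distances between points of $\mathcal S_{\theta_0}$ do not depend on $n$. Choose a constant $\eta>0$ such that distinct points of this orbit are at least $2\eta$ apart. At most one of them lies at distance less than $\eta$ from $\theta$. Since $\Delta(\sigma\theta,\theta_0)=\Delta(\theta,\sigma^{-1}\theta_0)$, at most $s$ permutations satisfy $\Delta(\sigma\theta,\theta_0)<\eta$. Taking $\Sigma$ to contain them yields

$$
\mathbb E_B\sqrt{V(\theta)}\le K!\,e^{-n\eta^2/2}. \tag{11}
$$

### Part 3: Uniformity in $\theta$

By (1), every summand in $U$ and $V$ has the form $f(z,A;\theta)/f_0(Z,A)$. Lemma 3 therefore gives $R(\theta)\le e^KR(\theta^*)$. Summing (10) and (11) over the possible values of $\theta^*$,

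$$
\mathbb E_B\sup_\theta\sqrt{R(\theta)}\le e^{K/2}(n^2+1)^{K(K+2)}K!\,\bigl(2nKe^{-\kappa\lambda_n}+e^{-n\eta^2/2}\bigr). \tag{12}
$$

Since $\lambda_n/\log n\to\infty$, the right side is $o(n^{-C})$ for every $C$. By (9), $r_n=\sup_\theta R(\theta)$ when $Z\in B$. Markov's inequality and $\mathbb P(Z\in B)\to1$ now show that $r_n$ is negligible.

### Part 4: Taking the ratio

Work on the event $\{Z\in B,\ r_n<1\}$, whose probability tends to one. At least $s$ of the numbers $L(\sigma\theta_0)$ equal 1. None exceeds 1, since otherwise $s+1$ of them would be at least 1, forcing $r_n\ge V(\theta_0)\ge1$. Hence $M(\theta_0)=1$, and (9) gives

$$
\Bigl|\frac{g(A;\theta)}{g_0(A)}-M(\theta)\Bigr|
=\frac{|R(\theta)-M(\theta)R(\theta_0)|}{s+R(\theta_0)}
\le r_n\bigl(1+M(\theta)\bigr).
$$

Define

$$
\varepsilon_n(\theta)=\frac{g(A;\theta)/g_0(A)-M(\theta)}{1+M(\theta)}.
$$

This function satisfies (5) and is constant on orbits. On the event above, $\sup_\theta|\varepsilon_n(\theta)|\le r_n$, which completes the proof. ∎
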